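# Positive recursive types are not subsumed by $F_\omega$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-order polymorphism and positive recursive types both enlarge the class of simply typable λ-terms while preserving strong normalization. Urzyczyn asked whether some term is typable with positive recursive types but not in $F_\omega$. We show that there is one, using the single equation $X\approx o\to X$. We first define a type assignment system with no kinding discipline, into which $F_\omega$ and several stronger systems translate, and give it a bidirectional presentation. Following the flow of type information through bidirectional derivations, we then find constraints on the shape of a type that polymorphism cannot evade. Finally, we show that every recursive equation gives rise to a counterexample, and that infinitely many positive equations are mutually independent over $F_\omega$.

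## 1 Introduction

In a type assignment system, terms carry no annotations, so different systems can be compared by the pure λ-terms they accept. Two classical extensions of simple types accept only strongly normalizing terms. One is Girard's $F_\omega$ [6], which quantifies over types and type operators. The other adds equations $X\approx T$ in which $X$ occurs only positively in $T$ [8].

The term $\lambda x.xx$ is typable in System F but not with positive recursive types. Conversely, positive recursive types accept terms that System F rejects [13]. The known example is $\mathbf 2\,\mathbf 2\,\mathbf K$, but $F_\omega$ types it by giving the second numeral the type
$$\forall\varphi.\ (\forall\alpha.\,\alpha\to\varphi\alpha)\to\forall\alpha.\,\alpha\to\varphi(\varphi\alpha).$$
Type operators thus imitate any fixed number of unfoldings of a recursive type. Since a strongly normalizing term only computes for finitely long, one might expect this to suffice in general. Whether it does is a question of Urzyczyn, recorded in the TLCA list of open problems [15]:

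> Is there a term that is typable with positive recursive types but untypable in $F_\omega$?

To prove untypability one must exclude every choice of the omitted type arguments, of every kind. There is no decision procedure to appeal to, since typability in $F_\omega$ is undecidable [14].

**Bidirectional typing.** Our tool is the discipline studied generically by Felicissimo [3]. Constructors are checked, destructors are inferred, and omitted types are recovered by matching modulo conversion. An ascription is needed only where a destructor meets a constructor. In particular, an application $P\,Q$ of one normal form to another needs at most one ascription.

We use this discipline to refute typability. The type $A$ of $Q$ is taken apart twice, in opposite modes: $Q$ is checked against it, while $P$ infers it for its bound variable. Bound variables of a type get instantiated only in inference mode. Hence every branch of $A$ has a length that at least one of $P$ and $Q$ cannot change, and a constraint on lengths imposed by both must hold in $A$ itself.

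**Our contribution.** We answer the question positively, with the closed term $M:=\lambda z\,c\,e.\,P\,Q$, where
$$P:=\lambda x.\,z\,\big(x\,(\lambda v.v)\big)\,\big(x\,(\lambda v.\,v\,c)\big),\qquad Q:=\lambda y.\,y\,\big(y\,(\lambda d.\,y\,e)\big).\tag{1}$$
The term $M$ is simply typable modulo $X\approx o\to X$ and untypable in $F_\omega$ (Theorem 5.2). The proof never inspects kinds, so it also applies in the presence of the η-rule, kind polymorphism and dependent types.

We then show that nothing is special about this equation. Simple types modulo a finite system of recursive equations stay within $F_\omega$ only if they type nothing beyond the simply typable terms (Corollary 6.3). Moreover, there are infinitely many positive equations, each typing a term that $F_\omega$ rejects even when extended with all the others (Theorem 6.4).

**Plan of the paper.** Section 2 defines the declarative system and its instances, and Section 3 gives the bidirectional system. Section 4 analyses the flow of type information. Section 5 applies this analysis to $M$, and Section 6 treats other recursive types. We discuss related work in Section 7 and conclude in Section 8.

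## 2 A general type assignment system

We start with a system that omits all well-formedness conditions on types. We then isolate the one property of well-formed types that we need.

### 2.1 Raw syntax

*Expressions* are given by
$$A,B,C::=x\mid\lambda x.A\mid A\,B\mid\Pi x{:}A.B\mid\forall x.B .$$
We write $A\to B$ for $\Pi x{:}A.B$ when $x$ is not free in $B$. A *term* is an expression without $\Pi$ or $\forall$. An expression is *neutral* if it has the form $x\,A_1\dots A_n$ with $n\ge0$. *Normal* always means β-normal.

A *type* is an expression up to βη-conversion, written $\equiv$. As abstractions carry no domain, βη-reduction is weakly orthogonal and hence confluent [12]. Reduction preserves the outer form of Π-expressions, ∀-expressions and neutral expressions, which gives the following.

**Proposition 2.1 (Injectivity).** *Expressions of two different forms among $\Pi$, $\forall$ and neutral are never convertible. If $\Pi x{:}A.B\equiv\Pi x{:}A'.B'$, then $A\equiv A'$ and $B\equiv B'$. If $\forall x.B\equiv\forall x.B'$, then $B\equiv B'$.*

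### 2.2 Declarative typing rules

A context $\Gamma$ assigns types to finitely many variables. A variable is *fresh* for a type if it is not free in some representative. It is fresh for $\Gamma$ if it is undeclared in $\Gamma$ and fresh for all its types. The rules are:

$$\frac{x:A\in\Gamma}{\Gamma\vdash x:A}\,\text{Var}\qquad
\frac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:\Pi x{:}A.B}\,\text{Abs}\qquad
\frac{\Gamma\vdash t:\Pi x{:}A.B\quad\Gamma\vdash u:A}{\Gamma\vdash t\,u:B[u/x]}\,\text{App}$$

$$\frac{\Gamma\vdash t:B}{\Gamma\vdash t:\forall x.B}\,\text{Gen}\qquad
\frac{\Gamma\vdash t:\forall x.B}{\Gamma\vdash t:B[C/x]}\,\text{Inst}\qquad
\frac{\Gamma\vdash\lambda x.t\,x:A}{\Gamma\vdash t:A}\,\text{Eta}$$

The variable $x$ is fresh for $\Gamma$ and $A$ in Abs, fresh for $\Gamma$ in Gen, and not free in $t$ in Eta. In Inst, $C$ is any expression. We write $\vdash_0$ for derivability without Eta.

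All free variables of a subject are declared in its context. Derivations are stable under renaming, so we assume bound variables fresh whenever needed.

**Proposition 2.2 (Substitution property).** *Weakening is admissible. If $\Gamma,x:A\vdash_0t:B$ with $x$ fresh for $\Gamma$ and $A$, and $\Gamma\vdash_0u:A$, then $\Gamma\vdash_0t[u/x]:B[u/x]$.*

*Proof.* Both statements go by induction on derivations. For the second, we show that $\Gamma,x:A,\Delta\vdash_0t:B$ implies $\Gamma,\Delta[u/x]\vdash_0t[u/x]:B[u/x]$. The case Var uses weakening, and the cases App and Inst use commutation of substitutions. ∎

### 2.3 Finitary systems

A *word* is a finite sequence of letters $L$ and $R$, and a *path* is an infinite one. The *walk* along a path $\pi$ starts at the root of an expression and proceeds as follows.

- At $\forall x.B$, it moves to $B$.
- At $\Pi x{:}A.B$, it consumes the next letter of $\pi$, moving to $A$ on $L$ and to $B$ on $R$.
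- At any other expression, it stops.

**Definition 2.3.** A type *ends along* $\pi$ if, in some representative, the walk along $\pi$ stops at a neutral expression. A type assignment system is *finitary* if each term it types is the subject of a declarative derivation in which every type ends along every path.

**Example 2.4.** Curry-style $F_\omega$ is finitary. Forgetting kinds turns its derivations into declarative ones, with its conversion rule absorbed by our identification of convertible types. Its constructors are simply typed and hence normalize. A normal constructor of kind $*$ is neutral, or is an arrow or a quantification whose components are again normal of kind $*$. So every walk in it stops at a neutral expression. The same argument covers F and $F_\omega$ extended with Eta, and therefore Mitchell's containment system [11].

**Example 2.5.** Curry-style $\lambda U$, which adds kind polymorphism, is finitary because its constructors still normalize [4].

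Miquel's Implicit Calculus of Constructions is finitary by its normalization and inversion properties [9, 10]. To translate a derivation for a pure term, we drop the domains of implicit products and the premises typing types or implicit arguments. We declare only the variables that occur in the subject, weakening when needed. We send all sorts to one variable that is never bound. The cumulativity and strengthening rules then become trivial.

### 2.4 Recursive types

Simple types are built from variables by $\to$, and $o$ denotes a fixed base type. Given a congruence $\approx$ on simple types, a term is *typable modulo $\approx$* if it is typable in the simply typed calculus extended with the rule that $t:T$ and $T\approx T'$ imply $t:T'$.

Positions in simple types are words. An equation $X\approx T$ is *positive* if every position of $X$ in $T$ contains an even number of $L$'s. For positive recursive types we will only ever need the congruence generated by one such equation. Our results therefore also hold for the more liberal variants compared in [13].

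## 3 Bidirectional type system

We now split the typing judgment into *checking* $\Gamma\vdash t\Leftarrow A$ and *inference* $\Gamma\vdash t\Rightarrow A$. The freshness conditions are as before.

$$\frac{\Gamma,x:A\vdash t\Leftarrow B}{\Gamma\vdash\lambda x.t\Leftarrow\Pi x{:}A.B}\,\text{Abs}\qquad
\frac{\Gamma\vdash t\Leftarrow B}{\Gamma\vdash t\Leftarrow\forall x.B}\,\text{Gen}\qquad
\frac{\Gamma\vdash t\Rightarrow A}{\Gamma\vdash t\Leftarrow A}\,\text{Switch}$$

$$\frac{x:A\in\Gamma}{\Gamma\vdash x\Rightarrow A}\,\text{Var}\qquad
\frac{\Gamma\vdash t\Rightarrow\Pi x{:}A.B\quad\Gamma\vdash u\Leftarrow A}{\Gamma\vdash t\,u\Rightarrow B[u/x]}\,\text{App}\qquad
\frac{\Gamma\vdash t\Rightarrow\forall x.B}{\Gamma\vdash t\Rightarrow B[C/x]}\,\text{Inst}$$

$$\frac{\Gamma\vdash\lambda x.t\Leftarrow\Pi x{:}A.B\quad\Gamma\vdash u\Leftarrow A}{\Gamma\vdash(\lambda x.t)\,u\Rightarrow B[u/x]}\,\text{Annot}$$

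Unlike in [3], these rules do not form an algorithm, since Inst and Annot guess expressions. Note that no abstraction is the subject of an inference judgment, and that Annot never occurs in a derivation for a normal term.

**Proposition 3.1 (Soundness and annotability).** *We have $\Gamma\vdash_0t:A$ if and only if $\Gamma\vdash t\Leftarrow A$.*

*Proof.* From right to left, it suffices to forget the modes.

For the converse, first note that bidirectional derivations are stable under substituting an expression for an undeclared variable, in both the context and the type. This follows by induction, as such a variable does not occur in the subject.

Now we proceed by induction on $\Gamma\vdash_0t:A$. The cases Var, Abs and Gen are immediate.

- *Case Inst.* We have $\Gamma\vdash t\Leftarrow\forall x.B$. By Proposition 2.1, its last rule is Gen or Switch. After Gen, we substitute $C$ for $x$ in the premise, which leaves $\Gamma$ unchanged. After Switch, we apply Inst to the premise and switch again.
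- *Case App.* We have $\Gamma\vdash t\Leftarrow\Pi x{:}A.B$ and $\Gamma\vdash u\Leftarrow A$. By Proposition 2.1, the first judgment comes from Abs or Switch. We apply Annot or App respectively, followed by Switch. ∎

**Proposition 3.2 (Subject reduction).** *If $\Gamma\vdash_0t:A$ and $t\to_\beta t'$, then $\Gamma\vdash_0t':A$.*

*Proof.* By induction on the derivation. A reduction in the argument $u$ of App does not change the type $B[u/x]$. The only other case to consider is App with a redex $(\lambda x.s)\,u$ at the root. Proposition 3.1 gives $\Gamma\vdash\lambda x.s\Leftarrow\Pi x{:}A.B$, which can only come from Abs. Hence $\Gamma,x:A\vdash_0s:B$, and Proposition 2.2 concludes. ∎

We can now account for the rule Eta.

**Corollary 3.3 (Annotability up to η).** *If $s$ is normal and $\Gamma\vdash s:A$, then $\Gamma\vdash s'\Leftarrow A$ for some normal $s'$ with $s'\to_\eta^*s$.*

*Proof.* By induction on the derivation, skipping each use of Eta, we find $s_0\to_\eta^*s$ with $\Gamma\vdash_0s_0:A$. The case App uses that types are taken modulo η.

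Since $s_0$ has a βη-normal form, it has a β-normal form $s'$ [1, Corollary 15.1.5]. Since β- and η-reduction commute [1, Lemma 3.3.8] and $s$ is normal, we have $s'\to^*_\eta s$. Propositions 3.2 and 3.1 conclude. ∎

## 4 The flow of type information

In this section we track a single piece of information through a bidirectional derivation: the number of products that a type has along a path.

### 4.1 Lengths and rigidity

We define "$A$ has $n$ products along $\pi$" inductively.

- Every type has $0$ products along every path.
- If $A$ has $n$ products along $\pi$, then $\Pi x{:}A.B$ has $n+1$ along $L\pi$.
- If $B$ has $n$ products along $\pi$, then $\Pi x{:}A.B$ has $n+1$ along $R\pi$, and $\forall x.B$ has $n$ along $\pi$.

The *length* $\ell_\pi(A)\in\mathbb N\cup\{\infty\}$ is the supremum of these $n$.

**Lemma 4.1 (Lengths).** *Neutral types have length $0$, and*
$$\ell_{L\pi}(\Pi x{:}A.B)=1+\ell_\pi(A),\qquad \ell_{R\pi}(\Pi x{:}A.B)=1+\ell_\pi(B),$$
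$$\ell_\pi(\forall x.B)=\ell_\pi(B),\qquad \ell_\pi(B)\le\ell_\pi(B[C/x]).$$
*In particular, if a walk along $\pi$ stops at a neutral expression after crossing $n$ products, then the length along $\pi$ is $n$.*

*Proof.* The equalities follow by inverting the definition with Proposition 2.1. The inequality holds because each defining clause is stable under substitution. ∎

The inequality can be strict if the substituted variable heads the expression where the walk stops. Modes tell us when this cannot happen. Let $\mu\in\{\Leftarrow,\Rightarrow\}$, and write $\bar\mu$ for the other mode. We start a walk in mode $\mu$ and flip the mode each time it enters the domain of a product.

**Definition 4.2.** A type is *$\mu$-rigid along $\pi$* if, in some representative, this walk stops at a neutral expression whose head variable is either free or bound by a binder that the walk crossed in checking mode.

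**Lemma 4.3 (Rigidity).**

1. *A type that ends along $\pi$ is $\Leftarrow$-rigid or $\Rightarrow$-rigid along $\pi$.*
2. *$\Pi x{:}A.B$ is $\mu$-rigid along $L\pi$ if and only if $A$ is $\bar\mu$-rigid along $\pi$.*
3. *Suppose that $\Pi x{:}A.B$ is $\mu$-rigid along $R\pi$, or that $\forall x.B$ is $\mu$-rigid along $\pi$. Then $B$ is $\mu$-rigid along $\pi$. If moreover $\mu$ is $\Rightarrow$, then for every $C$ the type $B[C/x]$ is $\Rightarrow$-rigid along $\pi$, and $\ell_\pi(B[C/x])=\ell_\pi(B)$.*

*Proof.* For (1), changing the initial mode flips the mode at every binder. So if the head variable is bound, one of the two initial modes crosses its binder in checking mode.

For (2) and (3), consider a representative witnessing rigidity of the compound type. It is a Π-expression, a ∀-expression or neutral. By Proposition 2.1, it has the same outer form as the given type and, after renaming, its components represent the given components. The remainder of the walk then witnesses rigidity of the relevant component. The converse direction of (2) is immediate.

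Finally, suppose in (3) that $\mu$ is $\Rightarrow$. The binder of $x$ is then crossed in inference mode, so the head variable is not $x$. Substituting for $x$ therefore changes neither the binders crossed by the walk nor the head variable at which it stops. Rigidity is preserved, and so is the length by Lemma 4.1. ∎

### 4.2 Addresses and links

Let $s$ be a normal term. We label some of its subterm occurrences with words, which record from where in the type of $s$ their own types come.

- The term $s$ itself has the empty *checking address*.
- If $\lambda x.t$ has checking address $a$, then $t$ has checking address $aR$, and every occurrence of $x$ has *inference address* $aL$.
- If, in an application $t\,u$, the occurrence $t$ has inference address $a$, then $t\,u$ has inference address $aR$, and $u$ has checking address $aL$.

No other addresses are assigned. In particular, free variables of $s$ have no inference address.

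**Definition 4.4.** A *link* of $s$ is an unordered pair $\{a,b\}$ such that some occurrence in $s$ has checking address $a$ and inference address $b$.

**Example 4.5.** In $\lambda y.\,y\,(y\,e)$, both occurrences of $y$ have inference address $L$. The subterm $y\,e$ therefore has inference address $LR$. As an argument of $y$, it also has checking address $LL$. So $\{LL,LR\}$ is a link.

The address of a judgment is the address of its subject for the mode of that judgment, when there is one.

**Lemma 4.6 (Flow).** *Consider a derivation of $\Gamma\vdash s\Leftarrow A$ with $s$ normal, and in it a judgment of mode $\mu$, address $a$ and type $B$. For every path $\pi$,*
$$\ell_{a\pi}(A)\le|a|+\ell_\pi(B).$$
*If $A$ is $\Leftarrow$-rigid along $a\pi$, then equality holds and $B$ is $\mu$-rigid along $\pi$.*

*Proof.* The claim is trivial for the final judgment. Every other judgment with an address receives its type from a *source* judgment, which also has an address. The table lists all possibilities, as triples of mode, address and type.

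| Judgment | Its source | Source triple | Resulting triple |
|---|---|---|---|
| premise of Gen | the conclusion | $\Leftarrow,\ a,\ \forall x.B$ | $\Leftarrow,\ a,\ B$ |
| premise of Abs | the conclusion | $\Leftarrow,\ a,\ \Pi x{:}B'.B$ | $\Leftarrow,\ aR,\ B$ |
| conclusion of Inst | the premise | $\Rightarrow,\ a,\ \forall x.B$ | $\Rightarrow,\ a,\ B[C/x]$ |
| conclusion of App | the first premise | $\Rightarrow,\ a,\ \Pi x{:}B'.B$ | $\Rightarrow,\ aR,\ B[u/x]$ |
| conclusion of Var | the conclusion of the binding Abs | $\Leftarrow,\ a,\ \Pi x{:}B'.B$ | $\Rightarrow,\ aL,\ B'$ |
| second premise of App | the first premise | $\Rightarrow,\ a,\ \Pi x{:}B'.B$ | $\Leftarrow,\ aL,\ B'$ |

Traverse the derivation depth-first from left to right, listing checking judgments on entry and inference judgments on exit. Every judgment then comes after its source, so we can argue by induction along this list.

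We apply the induction hypothesis to the source with the path $\pi$, $R\pi$ or $L\pi$, according to whether the new address is $a$, $aR$ or $aL$. In every row, the inequality follows from Lemma 4.1. Under the rigidity hypothesis, equality and rigidity follow from Lemma 4.1 together with Lemma 4.3(3) in the first four rows and Lemma 4.3(2) in the last two. Here it matters that the two rows performing a substitution are in inference mode. ∎

Define the *offset* of $A$ at the word $a$ along $\pi$ by
$$\delta_a(A,\pi):=\ell_{a\pi}(A)-|a|\ \in\ \mathbb Z\cup\{\infty\}.$$

**Proposition 4.7 (Links bound offsets).** *Let $\Gamma\vdash s:A$ with $s$ normal, and let $\{a,b\}$ be a link of $s$. If $A$ is $\Leftarrow$-rigid along $a\pi$, then $\delta_b(A,\pi)\le\delta_a(A,\pi)$.*

*Proof.* Suppose first that $\Gamma\vdash s\Leftarrow A$. The occurrence carrying the link is neutral and is checked. The derivation therefore applies Switch to it, after some uses of Gen. The premise and conclusion of this Switch have the same type $B$, and their addresses are $a$ and $b$ in some order. Applying Lemma 4.6 to both gives
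$$\delta_b(A,\pi)\le\ell_\pi(B)=\delta_a(A,\pi).$$

In general, take $s'$ from Corollary 3.3. All terms in the reduction $s'\to_\eta^*s$ are normal. Read backwards, each step replaces a neutral occurrence $n$, not in function position, by $\lambda x.n\,x$. If $n$ carried a link $\{a',b'\}$, then $n\,x$ now carries $\{a'R,b'R\}$ and $x$ carries $\{a'L,b'L\}$. All other links are kept.

By induction on the number of steps, we can thus write $\pi=p\pi'$ so that $\{ap,bp\}$ is a link of $s'$. The first case, applied to this link and $\pi'$, gives the required inequality with $|p|$ subtracted from both sides. ∎

### 4.3 Shared links

Let $P$ and $Q$ be normal terms. We say that they *share* $\{a,b\}$ if $\{a,b\}$ is a link of $Q$ and $\{La,Lb\}$ is a link of $P$. For a shared link, the rigidity hypothesis can be dropped.

**Theorem 4.8 (Shared links equate offsets).** *Let $\Gamma\vdash P:\Pi x{:}A.B$ and $\Gamma\vdash Q:A$, where $P$ and $Q$ are normal and share $\{a,b\}$. If $A$ ends along $a\pi$ and $b\pi$, then $\delta_a(A,\pi)=\delta_b(A,\pi)$.*

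*Proof.* By symmetry, it suffices to show $\delta_b(A,\pi)\le\delta_a(A,\pi)$. Lemma 4.3(1) leaves two cases.

- *$A$ is $\Leftarrow$-rigid along $a\pi$.* We apply Proposition 4.7 to $Q$.
- *$A$ is $\Rightarrow$-rigid along $a\pi$.* By Lemma 4.3(2), $\Pi x{:}A.B$ is $\Leftarrow$-rigid along $La\pi$. We apply Proposition 4.7 to $P$ and its link $\{La,Lb\}$. By Lemma 4.1, the offsets of $\Pi x{:}A.B$ at $La$ and $Lb$ are those of $A$ at $a$ and $b$. ∎

## 5 A term untypable in $F_\omega$

Two shared links are enough to make the offsets inconsistent. We write $w^\omega$ for the infinite repetition of a nonempty word $w$.

**Proposition 5.1 (Untypability criterion).** *Let $P$ and $Q$ be normal terms sharing $\{a,b\}$ and $\{aw,b\}$, with $w$ nonempty. Every declarative derivation whose subject contains $P\,Q$ involves a type that fails to end along $aw^\omega$ or fails to end along $bw^\omega$.*

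*Proof.* An application occurring in the subject of a conclusion also occurs in the subject of some premise, unless the rule is App and creates it. So the derivation contains judgments $\Gamma\vdash P:\Pi x{:}A.B$ and $\Gamma\vdash Q:A$.

Let $\pi:=w^\omega$, so that $aw\pi=a\pi$. Suppose that $A$ ends along $a\pi$ and $b\pi$. Applying Theorem 4.8 to each link gives
$$\delta_a(A,\pi)=\delta_b(A,\pi)=\delta_{aw}(A,\pi)=\delta_a(A,\pi)-|w|.$$
These offsets are finite by Lemma 4.1, which contradicts $|w|>0$. ∎

We can now prove our main result.

**Theorem 5.2 (Separation).** *The term $M=\lambda z\,c\,e.\,P\,Q$ given by (1) is typable modulo the positive equation $X\approx o\to X$. It is not typable in any finitary system, and in particular not in $F_\omega$.*

*Proof.* Declare $z:X\to X\to o$, $c:o$ and $e:X$. For $y:X\to X$ we have $\lambda d.\,y\,e:o\to X\approx X$, and hence $Q:(X\to X)\to X$. Both $\lambda v.v$ and $\lambda v.\,v\,c$ have type $X\to X$. Thus $P:((X\to X)\to X)\to o$, and $M$ is typable.

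For untypability, we compute addresses. The variable $y$ in $Q$ and the variable $x$ in $P$ have inference address $L$, so all their arguments have checking address $LL$. This gives:

| Occurrence | Checking address | Inference address |
|---|---|---|
| $y\,(\lambda d.\,y\,e)$ in $Q$ | $LL$ | $LR$ |
| $y\,e$ in $Q$ | $LLR$ | $LR$ |
| the body of $\lambda v.v$ in $P$ | $L\cdot LR$ | $L\cdot LL$ |
| the body of $\lambda v.\,v\,c$ in $P$ | $L\cdot LR$ | $L\cdot LLR$ |

So $P$ and $Q$ share $\{LL,LR\}$ and $\{LLR,LR\}$. Proposition 5.1 applies with $a=LL$, $b=LR$ and $w=R$. ∎

**Remark 5.3.** Both of these links of $Q$ are needed. Give $z$ and $e$ the type $\forall\alpha.\alpha$, and $c$ the type $o$. Then $P\,(\lambda y.\,y\,(y\,e))$ and $P\,(\lambda y.\,y\,(\lambda d.\,y\,e))$ are typable in $F_\omega$, with respective argument types
$$\forall\varphi.\,(\forall\beta.\,\varphi\beta\to\beta)\to o
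\qquad\text{and}\qquad
\forall\varphi.\,(\forall\beta.\,(o\to\beta)\to\varphi\beta)\to\varphi(\varphi\,o).$$
In both cases, $P$ instantiates $\varphi$ once with $\lambda\beta.\beta$ and once with $\lambda\beta.\,o\to\beta$.

## 6 More recursive types

We now replace $X\approx o\to X$ by an arbitrary recursion. Call a word *even* if it contains an even number of $L$'s. Such a word factors uniquely into blocks $R$ and $LR^jL$.

### 6.1 A counterexample for each recursion

In this section, **each occurrence of $z$ stands for a different fresh variable**. Fix variables $r$ and $k$. For even $w$ and a neutral normal term $n$, we define normal terms $\mathsf{put}_w$ and $\mathsf{get}_w(n)$:

$$\begin{aligned}
\mathsf{put}_\varepsilon&:=r, &\mathsf{get}_\varepsilon(n)&:=k\,n,\\
\mathsf{put}_{Rw}&:=\lambda d.\,\mathsf{put}_w, &\mathsf{get}_{Rw}(n)&:=\mathsf{get}_w(n\,z),\\
\mathsf{put}_{LR^jLw}&:=\lambda g.\,z\,(g\,\underbrace{z\cdots z}_{j}\,\mathsf{put}_w),\quad &\mathsf{get}_{LR^jLw}(n)&:=z\,\big(n\,(\lambda d_1\dots d_j\,v.\,z\,(\mathsf{get}_w(v)))\big).
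\end{aligned}$$

Given a congruence $\approx$, we define the relation $T\rhd_wT'$, read "$T'$ sits at position $w$ of $T$", inductively. We have $T\rhd_\varepsilon T$. If $T_1\rhd_wT'$, then $T\rhd_{Rw}T'$ whenever $T\approx S\to T_1$, and $T\rhd_{Lw}T'$ whenever $T\approx T_1\to S$.

**Lemma 6.1.** *Let $w$ be even.*

1. *If $\mathsf{put}_w$ has checking address $a$, then its occurrence of $r$ has checking address $aw$.*
2. *If $n$ has inference address $a$ in $\mathsf{get}_w(n)$, then the argument of $k$ has inference address $aw$.*
3. *Let $T\rhd_wT'$, with $r:T'$, $k:T'\to o$ and $n:T$. For suitable types of the variables $z$, we have $\mathsf{put}_w:T$ and $\mathsf{get}_w(n):o$ modulo $\approx$.*

*Proof.* By induction on the number of blocks. The empty word and the block $R$ are immediate, so consider a block $LR^jL$.

For (1), the variable $g$ has inference address $aL$, so its $(j+1)$-th argument has checking address $aLR^jL$.

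For (2), the argument of $n$ has checking address $aL$, so its $(j+1)$-th bound variable $v$ has inference address $aLR^jL$.

For (3), we have $T\approx(S_1\to\dots\to S_j\to T_1\to S')\to S$, where $T'$ sits in $T_1$ at the remainder of the word. In $\mathsf{put}$, we give the outer $z$ the type $S'\to S$ and the other ones the types $S_1,\dots,S_j$. In $\mathsf{get}$, we give the outer $z$ the type $S\to o$ and the inner one the type $o\to S'$. ∎

For even nonempty $w$, let $M_w$ be obtained by abstracting all the variables $z$ in $P_w\,Q_w$, where
$$\begin{aligned}
P_w&:=\lambda x.\,z\,\big(x\,(\lambda v\,k.\,k\,v)\big)\,\big(x\,(\lambda v\,k.\,\mathsf{get}_w(v))\big),\\
Q_w&:=\lambda y.\,z\,\big(y\,z\,(\lambda r.\,y\,r\,z)\big)\,\big(y\,z\,(\lambda r.\,y\,\mathsf{put}_w\,z)\big).
\end{aligned}$$
Also define $C_\varepsilon[X]:=X$, $C_{Rw}[X]:=o\to C_w[X]$ and $C_{Lw}[X]:=C_w[X]\to o$. For even $w$, the equation $X\approx C_w[X]$ is positive.

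**Theorem 6.2 (Every recursion separates).** *Let $\approx$ be a congruence in which some type is equivalent to a type properly containing it. Then some closed term is typable modulo $\approx$, typable modulo a single positive equation, and untypable in every finitary system.*

*Proof.* By hypothesis, $T\rhd_wT$ for some $T$ and some nonempty $w$. Replacing $w$ by $ww$, we may assume that $w$ is even.

By Lemma 6.1(3), $M_w$ is typable modulo $\approx$, with the type $T\to(T\to o)\to o$ for $y$ and for both arguments of $x$. For the same reason, it is typable modulo $X\approx C_w[X]$.

In $Q_w$, the first arguments of $y$ have checking address $LL$, and both variables $r$ have inference address $LRLL$. In $P_w$, the two displayed variables $v$ have inference address $L\cdot LL$, and the arguments of $k$ have checking address $L\cdot LRLL$. By Lemma 6.1(1) and (2), the two terms therefore share
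$$\{LL,\ LRLL\}\qquad\text{and}\qquad\{LLw,\ LRLL\}.\tag{2}$$
We conclude by Proposition 5.1. ∎

**Corollary 6.3 (Dichotomy).** *Let $\approx$ be generated by finitely many equations $X_i\approx T_i$, with distinct variables $X_i$. Either every term typable modulo $\approx$ is simply typable, or some strongly normalizing term typable modulo $\approx$ is untypable in $F_\omega$.*

*Proof.* Draw an edge from $X_i$ to $X_j$ when $X_j$ occurs in $T_i$. If some cycle passes through an $X_i$ for which $T_i$ is an arrow, then unfolding around it gives the hypothesis of Theorem 6.2. The resulting term is strongly normalizing by [8].

Otherwise, every cycle consists of equations between variables. We send the variables on cycles to $o$ and solve the remaining equations by well-founded recursion. This substitution identifies equivalent types, so it turns every typing modulo $\approx$ into a simple typing. ∎

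### 6.2 Independence over $F_\omega$

Proposition 5.1 only concerns two paths, so it also applies to systems that have some infinite types. Given a set $W$ of even nonempty words, let $F_\omega+W$ extend $F_\omega$ with constants $o$ and $X_w$ of kind $*$, and with conversions $X_w\equiv C_w[X_w]$, for $w\in W$.

**Theorem 6.4 (Independence).** *Let $w'$ be even and nonempty, and suppose that $w'^{\,\omega}$ has no infinite suffix in common with any $w^\omega$ for $w\in W$. Then $M_{w'}$ is untypable in $F_\omega+W$.*

*In particular, for $w_j:=LLR^j$ and $J\subseteq\mathbb N$, the term $M_{w_j}$ is typable in $F_\omega+\{w_i\mid i\in J\}$ if and only if $j\in J$.*

*Proof.* We translate derivations as in Example 2.4. The constant $o$ becomes a variable that is never bound. The constant $X_w$ becomes $\mathbf Y\,(\lambda X.\,C_w[X])$, where $\mathbf Y$ is an untyped fixed-point combinator. This validates the new conversions.

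Every type of $F_\omega+W$ has a β-normal form, in which each walk stops at a neutral expression, at $o$, or at some $X_w$. Consider a path of the form $a\,w'^{\,\omega}$. If its walk reaches $X_w$, then by hypothesis the rest of the path differs from $w^\omega$. After finitely many unfoldings of $X_w$, the walk therefore stops at $o$. So every translated type ends along every such path. By (2) and Proposition 5.1, $M_{w'}$ is untypable.

For the last statement, every suffix of $w_j^\omega$ determines $j$, as the largest number of consecutive $R$'s in it. This gives untypability for $j\notin J$. Typability for $j\in J$ was shown in the proof of Theorem 6.2. ∎

## 7 Related work

The closest work is Urzyczyn's. In [13] he compares systems of positive recursive types with one another and with System F. In [14] he proves typability in $F_\omega$ undecidable, and shows that the strongly normalizing term
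$$\big(\lambda x.\,z\,(x\,(\lambda fu.fu))\,(x\,(\lambda vg.gv))\big)\,(\lambda y.\,y\,y\,y)$$
is untypable in it. Our terms borrow its outer shape, in which one function is applied to two different arguments. However, his term relies on self-application, which positive recursive types cannot type. Shared links let us do without it.

Measuring paths in types, and asking where their last variable is bound, is an established technique. It appears in Giannini and Ronchi Della Rocca's study of System F [5], in Urzyczyn's proof, and in Geuvers and Verkoelen's work on $\lambda U$ [4]. Wells [16] constructs contexts that force the types of variables in System F. Theorem 4.8 only constrains the shape of a type, but it holds whatever the kinds. Our links are the axiom links of proof nets [7], read off a normal term.

The organization of the argument comes from Felicissimo's generic account [3]: modes follow the constructor/destructor distinction, injectivity makes matching unambiguous, and annotability turns arbitrary derivations into bidirectional ones. That work restricts erased arguments so that they can always be recovered. Here instantiations are unrestricted, and Lemma 4.6 identifies what can still be recovered in spite of them. The bidirectional rules for $\forall$ are standard [2], and Proposition 3.1 is a form of the usual generation lemma.

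## 8 Conclusion and future work

We have shown that positive recursive types accept terms that $F_\omega$ rejects, so the two classes of typable terms are incomparable. The separation holds for every recursive equation, and against every finitary system.

Our argument does not cover systems whose types need not normalize, such as an implicit calculus with $\mathsf{Type}:\mathsf{Type}$. There, Proposition 5.1 shows that any typing of $M$ must use a non-normalizing type, and we do not know whether one exists. We also leave open whether typability in $F_\omega$ is decidable for terms that are typable with positive recursive types.
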